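# A short proof of Ladisch's theorem on Clifford theory with Galois action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladisch proved that every semi-invariant character triple has the same Brauer–Clifford class as one whose character is induced from a faithful linear character of a cyclic normal subgroup. We prove this by a direct construction. From the eigenspaces of an irreducible representation we build a "determinant of degree one" on a group of semilinear maps. The required group is a quotient of its kernel. The proof has no reduction steps, and it also controls the order of the cyclic subgroup.

## 1. Introduction

Let $F\subseteq\mathbb C$ be a field. (Throughout, $\mathbb C$ may be any algebraically closed field of characteristic $0$.) Let $\kappa\colon\widehat G\to G$ be a surjective homomorphism of finite groups with kernel $N$. Let $\theta\in\operatorname{Irr}N$, and put $E=F(\theta)$.

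The character $\theta$ is *semi-invariant* in $\widehat G$ over $F$ if for each $g\in\widehat G$ there is $\alpha_g\in\operatorname{Gal}(E/F)$ such that
$$\theta(x^g)=\theta(x)^{\alpha_g}\qquad(x\in N).$$
Then $g\mapsto\alpha_g$ defines an action of $G$ on $E$. Turull [Tu] attaches to these data an element $[\![\theta,\kappa,F]\!]$ of the Brauer–Clifford group $\operatorname{BrCliff}(G,E)$. It controls the character theory above $\theta$, including fields of values and Schur indices over $F$. We recall its definition in Section 5.

**Theorem.** *Suppose that $\theta$ is semi-invariant in $\widehat G$ over $F$. Then there are an exact sequence of finite groups*
$$1\longrightarrow N_1\longrightarrow\widehat G_1\xrightarrow{\ \kappa_1\ }G\longrightarrow1$$
*and a semi-invariant $\theta_1\in\operatorname{Irr}N_1$ such that $F(\theta_1)=F(\theta)$ as $G$-fields,*
$$[\![\theta,\kappa,F]\!]=[\![\theta_1,\kappa_1,F]\!]\quad\text{in }\operatorname{BrCliff}(G,F(\theta)),$$
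*and the following hold.*

* **(a)** *$\widehat G_1$ has a cyclic normal subgroup $C\le N_1$.*
* **(b)** *$\theta_1=\lambda^{N_1}$ for a faithful linear character $\lambda$ of $C$.*
* **(c)** *$\lambda$ is semi-invariant in $\widehat G_1$ over $F$.*
* **(d)** *$N_1/C\cong\operatorname{Gal}(F(\lambda)/F(\theta))$.*

*Moreover, $|C|$ can be taken to be any given positive multiple $n$ of the exponent of $N/\ker\theta$.*

### Previous work

Without its last sentence, this is the main theorem of Ladisch [L1]. The case $G=1$ contains the Brauer–Witt theorem that Schur algebras are equivalent to cyclotomic algebras; see [Ya]. As [L1] explains, a related result for invariant $F$-valued characters is implicit in work of Dade [Da]. Ladisch's theorem is used in the reduction of Feit's conjecture [BKNT].

The only previous proof I know is Ladisch's. It has four stages.

1. Show that the classes of the desired form are a subgroup of the Brauer–Clifford group, using [L3].
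2. Reduce to classes of $p$-power order, to $p$-groups $G$, and to a larger ground field, using the corestriction map constructed in [L2].
3. Pass to an elementary subgroup, using the Witt–Berman induction theorem and a comparison theorem for subextensions.
4. Treat elementary groups by induction, using the Clifford correspondence.

There are also constructions of projective representations and central extensions of the inertia group of $\theta$ that keep track of Galois action; see [NSV, §1] and [Ch, §3]. These work over large cyclotomic fields and do not assert an equality of Brauer–Clifford classes over $F$.

### What is new

We replace all four stages by one construction. It uses no Sylow or elementary subgroups, no corestriction, and not even the group law of $\operatorname{BrCliff}(G,E)$. The two classes are shown to be equal by exhibiting isomorphic representatives. The construction also gives the last sentence of the theorem, so $|C|$ can be chosen independently of $G$. No such bound is stated in [L1].

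The idea is as follows. The operators that realize the action of $\widehat G$ on a representation affording $\theta$ are determined only up to scalars. Schur's classical remedy is to normalize them to have determinant $1$. This requires $\theta(1)$-th roots, which our field need not contain. We use instead a product of integer powers of determinants on subspaces, arranged to be homogeneous of degree **one**. Then no roots have to be extracted.

The exponents are the coefficients of the canonical Brauer induction formula of Boltje [Bo] and Symonds [Sy], which followed Snaith's explicit Brauer induction [Sn]. Thus Lemma 1 below is a form of a known result. We prove it from scratch by a short count.

Besides basic character theory and the definition of $[\![\theta,\kappa,F]\!]$, we use only Brauer's splitting field theorem [Is, Theorem 10.3]: *every character of a finite group of exponent dividing $n$ is afforded by a representation over the field of $n$-th roots of unity.* This too follows from the count, as noted at the end of the paper.

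### Notation

Groups and maps act on the right, and maps are composed from left to right. An additive map $t$ is *$\sigma$-semilinear* if $(cv)t=c^\sigma(vt)$ for all scalars $c$ and vectors $v$.

Fix $n$ as in the theorem. Let $\mu$ be the group of $n$-th roots of unity, and put $K=F(\mu)$. Then $K/F$ is a finite abelian Galois extension and $E\subseteq K$. Let $\rho\colon N\to\operatorname{GL}_d(K)$ afford $\theta$, and let $V=K^d$ be the corresponding module. Each $\rho(x)$ is diagonalizable over $K$, with eigenvalues in $\mu$.

## 2. Counting eigenspaces

For $x\in N$ and $\zeta\in\mu$ put $V(x,\zeta)=\{v\in V: vx=\zeta v\}$. Let $\mathcal L$ be the set of all nonzero subspaces that are intersections of such spaces. This is a finite set permuted by $N$. Let $\mathcal R$ be a set of representatives of the $N$-orbits. The letters $U,W$ always denote members of $\mathcal L$.

Let $N_U$ be the setwise stabilizer of $U$ in $N$. Let $Z_U\trianglelefteq N_U$ consist of the elements that act on $U$ as scalars, and let $\lambda_U$ be the linear character of $Z_U$ given by these scalars. Since $U$ is an intersection of eigenspaces, it equals $\bigcap_{x\in Z_U}V(x,\lambda_U(x))$. So $\dim U$ is the multiplicity of $\lambda_U$ in the restriction of $\theta$, that is,
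$$|Z_U|\dim U=\sum_{x\in Z_U}\lambda_U(x)\,\theta(x^{-1}).\tag{1}$$

Define integers $f(U)$ recursively, and then rational numbers $a(U)$, by
$$\dim U=\sum_{W\subseteq U}f(W),\qquad a(U)=\frac{f(U)}{|N_U:Z_U|}.\tag{2}$$
Both functions are constant on $N$-orbits.

**Lemma 1.** *Each $a(U)$ is an integer, and $\displaystyle\sum_{U\in\mathcal R}a(U)\dim U=1$.*

*Proof.* Let $x\in N_U$. Then $U$ is the direct sum of the spaces $U\cap V(x,\zeta)$, each of which is zero or lies in $\mathcal L$. A member $W\subseteq U$ of $\mathcal L$ lies in $V(x,\zeta)$ exactly when $x\in Z_W$ and $\lambda_W(x)=\zeta$. Applying (2) to each nonzero summand gives
$$\dim U=\sum_{W\subseteq U,\ x\in Z_W}f(W)\qquad(x\in N_U).\tag{3}$$
Taking $U=V$ and weighting each summand by its eigenvalue gives
$$\theta(x)=\sum_{W:\ x\in Z_W}f(W)\lambda_W(x)\qquad(x\in N).\tag{4}$$

We prove integrality by induction on $\dim U$. Average (3) over $x\in H=N_U$ and collect the terms into $H$-orbits:
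$$\dim U=\sum_{W\subseteq U}\frac{f(W)}{|H:H\cap Z_W|}
=\sum_{W\subseteq U\ \mathrm{mod}\ H}\frac{f(W)}{|H\cap N_W:H\cap Z_W|}.$$
In the last sum, the denominator belonging to $W$ is the order of a subgroup of $N_W/Z_W$. For $W\ne U$ it therefore divides $f(W)$, by induction. The one remaining term is $a(U)$, so $a(U)$ is an integer.

Finally, the $N$-orbit of $U$ has $|N:N_U|$ members. By (1) and (4),
$$\sum_{U\in\mathcal R}a(U)\dim U
=\frac1{|N|}\sum_{U\in\mathcal L}f(U)\,|Z_U|\dim U
=\frac1{|N|}\sum_{x\in N}\theta(x)\theta(x^{-1})=1.\qquad\square$$

For example, let $N=Q_8$ and $d=2$. Then $\mathcal L$ consists of three orbits of two lines each, with $a=1$, and of $V$, with $a(V)=(2-6)/4=-1$. The identity reads $1+1+1-2=1$.

## 3. A determinant of degree one

Consider the finite group
$$X=\{(g,\sigma)\in\widehat G\times\operatorname{Gal}(K/F):\ \sigma|_E=\alpha_g\}.$$
It maps onto $\widehat G$, because each $\alpha_g$ extends to $K$. Let $T$ be the set of triples $y=(g,\sigma,t)$, where $(g,\sigma)\in X$ and $t$ is a $\sigma$-semilinear bijection of $V$ satisfying
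$$(vx)t=(vt)x^g\qquad(v\in V,\ x\in N).\tag{5}$$
This is a group under componentwise multiplication. It acts on $V$ through $t$. It acts on $K$, and hence on $K^\times/\mu$, through $\sigma$. We write $vy$ and $c^y$ for these actions.

The projection $T\to X$ is onto. Indeed, for $(g,\sigma)\in X$ the $K$-representations $x\mapsto\rho(x)^\sigma$ and $x\mapsto\rho(x^g)$ have the same character. So there is $P\in\operatorname{GL}_d(K)$ with $\rho(x)^\sigma P=P\rho(x^g)$ for all $x\in N$, and the map $t\colon v\mapsto v^\sigma P$ satisfies (5).

Since $V$ is absolutely irreducible, the kernel of $T\to X$ consists of the triples $(1,1,c)$ with $c\in K^\times$. We identify this kernel with $K^\times$. We also identify $x\in N$ with $(x,1,\rho(x))\in T$. For $y=(g,\sigma,t)$ we then have
$$y^{-1}xy=x^g,\qquad y^{-1}cy=c^\sigma.\tag{6}$$
Thus $N$ and $K^\times$ are normal subgroups of $T$, and $N\cap K^\times=1$.

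**Lemma 2.** *There is a map $\delta\colon T\to K^\times/\mu$ such that*
$$\delta(yz)=\delta(y)^z\,\delta(z),\qquad\delta(x)=1,\qquad\delta(c)=c\mu$$
*for all $y,z\in T$, $x\in N$ and $c\in K^\times$.*

*Proof.* Let $y=(g,\sigma,t)\in T$. By (5), $V(x,\zeta)y=V(x^g,\zeta^\sigma)$. So $y$ permutes $\mathcal L$, preserving inclusions and dimensions, and hence $f(Uy)=f(U)$. Also $N_{Uy}=(N_U)^g$ and $Z_{Uy}=(Z_U)^g$. Therefore $a(Uy)=a(U)$.

Choose an ordered basis of each $R\in\mathcal R$. For each $U$ in the $N$-orbit of $R$, choose $x_U\in N$ with $Rx_U=U$, and give $U$ the basis transported by $x_U$. Let $D(U,y)\in K^\times/\mu$ be the class of the determinant of the matrix of $y\colon U\to Uy$ in these bases. Composing semilinear maps gives
$$D(U,yz)=D(U,y)^z\,D(Uy,z).\tag{7}$$

For $x\in N$, the matrix of $x\colon U\to Ux$ is the matrix of $x_U\,x\,x_{Ux}^{-1}\in N_R$ on $R$. Its determinant lies in $\mu$, so $D(U,x)=1$. Hence, by (6) and (7),
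$$D(Ux,y)=D(U,xy)=D(U,yx^g)=D(U,y).$$
So $D(U,y)$ depends only on $y$ and the $N$-orbit of $U$.

Since the $a(U)$ are integers, we may define
$$\delta(y)=\prod_{U\in\mathcal R}D(U,y)^{a(U)}.$$
The product is unchanged if we take it over another set of representatives of the $N$-orbits. As $N\trianglelefteq T$, the set $\mathcal Ry$ is such a set. Thus (7) gives
$$\delta(yz)=\delta(y)^z\prod_{U\in\mathcal R}D(Uy,z)^{a(Uy)}=\delta(y)^z\,\delta(z).$$
Clearly $\delta(x)=1$ for $x\in N$. Finally, $D(U,c)=c^{\dim U}\mu$, so $\delta(c)=c\mu$ by Lemma 1. $\square$

## 4. The new triple

Put
$$Y=\{y\in T:\delta(y)=1\}.$$
By Lemma 2, $Y$ is a subgroup containing $N$, and $Y\cap K^\times=\mu$. Since $\delta(yc)=\delta(y)\cdot c\mu$, every coset $yK^\times$ meets $Y$. So $Y\to X$ is onto with kernel $\mu$. In particular, $Y$ is finite. Define
$$\widehat G_1=Y/N,\qquad\kappa_1\big((g,\sigma,t)N\big)=\kappa(g),\qquad N_1=\ker\kappa_1,\qquad C=\mu N/N.$$
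The map $\kappa_1$ is onto $G$. Since $\mu\cap N=1$, we may identify $C$ with $\mu$. It is a cyclic normal subgroup of order $n$ contained in $N_1$. This proves **(a)** and the assertion about $|C|$.

Define a faithful linear character of $C$ by
$$\lambda(c)=c^{-1}.$$
Then $F(\lambda)=K$, and (6) gives
$$\lambda(y^{-1}cy)=\lambda(c)^\sigma\qquad\big(y=(g,\sigma,t)\in Y\big).\tag{8}$$
This is **(c)**.

The pairs $(g,\sigma)\in X$ with $g\in N$ form the group $N\times\operatorname{Gal}(K/E)$. Hence $(g,\sigma,t)\mapsto\sigma$ induces an isomorphism $N_1/C\cong\operatorname{Gal}(K/E)$. This is **(d)**.

By (8), the $N_1$-conjugates of $\lambda$ are the $|N_1:C|$ distinct characters $\lambda^\sigma$ with $\sigma\in\operatorname{Gal}(K/E)$. Therefore
$$\theta_1=\lambda^{N_1}$$
is irreducible, which is **(b)**. By Frobenius reciprocity, $\theta_1$ is the only irreducible character of $N_1$ lying over any of these $\lambda^\sigma$.

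The character $\theta_1$ vanishes outside $C$, and
$$\theta_1(c)=\operatorname{Tr}_{K/E}\lambda(c)\qquad(c\in C).\tag{9}$$
Since $\mu$ spans $K$ over $F$ and the trace maps $K$ onto $E$, we get $F(\theta_1)=E$. Since $\operatorname{Gal}(K/F)$ is abelian, (8) and (9) give
$$\theta_1(u^{yN})=\theta_1(u)^{\sigma}=\theta_1(u)^{\alpha_g}\qquad\big(u\in N_1,\ y=(g,\sigma,t)\in Y\big).$$
So $\theta_1$ is semi-invariant, and it defines the same action of $G$ on $E$ as $\theta$ does.

## 5. Equality of the classes

### The definition

The elements of $\operatorname{BrCliff}(G,E)$ are equivalence classes of central simple $G$-algebras over $E$. These are central simple $E$-algebras on which $G$ acts by ring automorphisms extending its action on $E$. About the equivalence relation we need only know that isomorphic $G$-algebras over $E$ are equivalent.

Let $e$ be the central primitive idempotent of $FN$ belonging to $\theta$. The central character $\omega_\theta$ identifies $Z(FNe)$ with $E$ as a $G$-field. Let $M$ be any nonzero finite-dimensional $F\widehat G$-module with $Me=M$, for instance $eF\widehat G$. Then $[\![\theta,\kappa,F]\!]$ is the class of $\operatorname{End}_{FN}(M)$, with $G$-action $s^g=g^{-1}sg$ and with $E$ acting through $Z(FNe)$. The class does not depend on $M$. See [Tu, Theorem 7.6 and Definition 7.7]; our conventions are those of [L1, §2].

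We restate this in terms of $E$-spaces. Call $M$ a *$\theta$-module of multiplicity $k\ge1$* if

* $M$ is a finite-dimensional $E$-space with an action of $\widehat G$ in which each $g$ is $\alpha_g$-semilinear, and
* the $EN$-module $M$ has character $k\theta$.

An $EN$-module affords a multiple of $\theta$ exactly when each $z\in Z(FN)$ acts as the scalar $\omega_\theta(z)$, because central characters distinguish irreducible characters. So the $\theta$-modules are precisely the modules $M$ of the preceding paragraph, with the $E$-structure given there. For such a module, $\operatorname{End}_{FN}(M)=\operatorname{End}_{EN}(M)$. This algebra is central simple of dimension $k^2$ over $E$, since it becomes the algebra of $k\times k$ matrices over $\mathbb C$.

The same description applies to $(\theta_1,\kappa_1)$. The next lemma therefore completes the proof of the theorem.

### The comparison

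**Lemma 3.** *Let $M$ be a $\theta$-module of multiplicity $k$. Then $M_1=\operatorname{Hom}_{EN}(V,M)$ is a $\theta_1$-module of multiplicity $k$, and*
$$\operatorname{End}_{EN}(M)\cong\operatorname{End}_{EN_1}(M_1)$$
*as $G$-algebras over $E$.*

*Proof.* Make $M_1$ a $K$-space by $v(c\varphi)=(cv)\varphi$. This extends its natural $E$-structure. As an $EN$-module, $V$ has character $\operatorname{Tr}_{K/E}\circ\,\theta=[K:E]\theta$. Hence $\dim_EM_1=[K:E]k$ and $\dim_KM_1=k$.

For $y=(g,\sigma,t)\in Y$ and $\varphi\in M_1$, put
$$\varphi^y=t^{-1}\varphi g.$$
This map is $E$-linear because $\sigma|_E=\alpha_g$, and it commutes with $N$ by (5). So $Y$ acts on $M_1$, and $(c\varphi)^y=c^\sigma\varphi^y$ for $c\in K$. The subgroup $N$ acts trivially, because each $\varphi$ commutes with $N$. Thus $\widehat G_1$ acts on $M_1$, with the required semilinearity over $E$.

An element $c\in C$ acts on $M_1$ as the scalar $c^{-1}=\lambda(c)\in K$. So the character of the $EN_1$-module $M_1$ restricts on $C$ to
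$$k\operatorname{Tr}_{K/E}\circ\,\lambda=k\sum_{\sigma\in\operatorname{Gal}(K/E)}\lambda^\sigma .$$
Since $\theta_1$ is the only irreducible character of $N_1$ over these $\lambda^\sigma$, comparison with (9) shows that the character of $M_1$ is $k\theta_1$. This proves the first assertion.

For $s\in\operatorname{End}_{EN}(M)$, let $\Phi(s)$ be the $E$-linear map $\varphi\mapsto\varphi s$ of $M_1$. For $y=(g,\sigma,t)\in Y$ we have
$$\big(\varphi^{y^{-1}}s\big)^y=t^{-1}\,(t\varphi g^{-1})\,s\,g=\varphi s^g,$$
that is,
$$y^{-1}\Phi(s)\,y=\Phi(s^g).\tag{10}$$
If $yN\in N_1$, then $g\in N$ and $s^g=s$. So $\Phi(s)$ commutes with $N_1$. Hence
$$\Phi\colon\operatorname{End}_{EN}(M)\longrightarrow\operatorname{End}_{EN_1}(M_1)$$
is a unital homomorphism of $E$-algebras, and it is $G$-equivariant by (10). Both algebras are simple of dimension $k^2$, so $\Phi$ is an isomorphism. $\square$

Thus $[\![\theta,\kappa,F]\!]=[\![\theta_1,\kappa_1,F]\!]$, and the theorem is proved. $\blacksquare$

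**Remark.** Brauer's splitting field theorem was used only to obtain $\rho$ over $K$, and it can itself be read off from Section 2. That section applies unchanged to a $\mathbb CN$-module affording $\theta$. Collecting the terms of (4) into $N$-orbits gives the canonical induction formula
$$\theta=\sum_{U\in\mathcal R}a(U)\,(\lambda_U)^N.$$
By Lemma 1, $\theta$ is therefore an integer combination of characters afforded over $K$. A character with this property is itself afforded over $K$, by the orthogonality of the characters of the simple $KN$-modules [Se, §12.1].

## References

[Bo] R. Boltje, *A canonical Brauer induction formula*, Astérisque 181–182 (1990), 31–59.

[BKNT] R. Boltje, A. Kleshchev, G. Navarro and P. H. Tiep, *A reduction theorem for the Feit conjecture*, arXiv:2507.19618.

[Ch] S. Chen, *A reduction theorem for the Alperin–McKay–Navarro conjecture*, arXiv:2609.33507.

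[Da] E. C. Dade, *Character values and Clifford extensions for finite groups*, Proc. London Math. Soc. (3) 29 (1974), 216–236.

[Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[L1] F. Ladisch, *On Clifford theory with Galois action*, arXiv:1409.3559.

[L2] F. Ladisch, *Corestriction for algebras with group action*, arXiv:1409.3166.

[L3] F. Ladisch, *The Schur–Clifford subgroup of the Brauer–Clifford group*, arXiv:1409.3210.

[NSV] G. Navarro, B. Späth and C. Vallejo, *A reduction theorem for the Galois–McKay conjecture*, arXiv:1906.11719.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

[Sn] V. P. Snaith, *Explicit Brauer induction*, Invent. Math. 94 (1988), 455–478.

[Sy] P. Symonds, *A splitting principle for group representations*, Comment. Math. Helv. 66 (1991), 169–184.

[Tu] A. Turull, *The Brauer–Clifford group*, J. Algebra 321 (2009), 3620–3642.

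[Ya] T. Yamada, *The Schur Subgroup of the Brauer Group*, Lecture Notes in Mathematics 397, Springer, 1974.
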